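# Uniqueness in second order $L^\infty$ variational problems: the exact class of domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimise $\|F(\cdot,Lu)\|_{L^\infty(\Omega)}$, where $L$ is an elliptic system and $u$, $Du$ are prescribed on $\partial\Omega$. Carano, Katzourakis and Moser proved uniqueness and a PDE characterisation of the minimiser for $C^2$ domains and $C^2$ data, and expected both regularity assumptions to be technical. We determine exactly the bounded domains on which their theorem holds: every blow-up of the complement must lie in a hyperplane or be a limit of ellipsoids. On these domains we prove the theorem for more general $L$ and $F$. On every other domain it fails, already for the Laplacian. It also fails on a ball for $C^{1,1}$ data, and on a cube for polynomial data.

## 1. Introduction

### 1.1. Known results

Carano, Katzourakis and Moser [CKM, Theorem 1.4] make the following assumptions:

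- $\partial\Omega$ is $C^2$, and the boundary datum is $C^2$ in the sense of Whitney;
- $L=\operatorname{div}(A D\,\cdot)$ is symmetric and has the unique continuation property, where $A$ is $C^1$ and Legendre elliptic, or constant and Legendre–Hadamard elliptic;
- $F$ is $C^2$ and strongly convex in $\xi$, and is comparable to $|\xi|^2$.

They prove that $\|F(\cdot,Lu)\|_\infty$ has a unique minimiser. If the minimum $e_\infty$ is positive, the minimiser is characterised by
$$
F(x,Lu)\frac{F_\xi(x,Lu)}{|F_\xi(x,Lu)|}=e_\infty\frac f{|f|},\qquad Lf=0,\qquad f\in L^1\setminus\{0\}. \tag{1.1}
$$

The scalar case $L=\Delta$ on $C^{1,1}$ domains is due to Katzourakis and Moser [KM1]. In [KM2] they treat scalar supremands that also depend on $(u,Du)$; there too, uniqueness is proved for $C^2$ boundaries and $C^2$ data. To my knowledge these are the best previous results. The authors of [CKM] state that they cannot remove the two $C^2$ hypotheses but believe them to be technical. They also suggest allowing lower order terms in $L$.

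### 1.2. Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded connected open set, and put $d=\operatorname{dist}(\cdot,\Omega^c)$. Maps take values in $\mathbb R^N$. Consider
$$
Lu=\sum_{\alpha,\beta}a^{\alpha\beta}(x)\,\partial_{\alpha\beta}u+\sum_\alpha b^\alpha(x)\,\partial_\alpha u+c(x)u,
$$
with real $N\times N$ matrix coefficients. The spaces of data and of variations are
$$
\mathcal W=\Big\{u\in\bigcap_{1<p<\infty}W^{2,p}(\Omega): Lu\in L^\infty(\Omega)\Big\},
$$
$$
X=\Big\{\phi\in\bigcap_{1<p<\infty}W^{2,p}(\mathbb R^n):\ \phi=0\text{ and }D\phi=0\text{ on }\Omega^c,\ \ L\phi\in L^\infty(\Omega)\Big\}.
$$
We use $C^1$ representatives, so the boundary conditions hold at every boundary point. If $\partial\Omega=\partial\overline\Omega$, for example if $\Omega$ is Lipschitz, then $X$ is the space $\mathcal W\cap W^{2,2}_0(\Omega)$ used in [CKM]; see Section 2. The integrable solutions of the adjoint equation form the space
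$$
\mathcal H=\Big\{f\in L^1(\Omega):\int_\Omega f\cdot L\varphi=0\ \text{ for all }\varphi\in C_c^\infty(\Omega)\Big\}.
$$

We always assume (L1) and (L2) below, and we say when (UC) is needed.

- **(L1)** $a^{\alpha\beta}\in C^{0,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1]$, and $b^\alpha,c\in C(\overline\Omega)$. The matrix $a(x,\zeta)=\sum a^{\alpha\beta}(x)\zeta_\alpha\zeta_\beta$ is invertible for $x\in\overline\Omega$ and $\zeta\in\mathbb R^n\setminus\{0\}$.
- **(L2)** $L$ is injective on $X$.
- **(UC)** Every $f\in\mathcal H\setminus\{0\}$ is nonzero almost everywhere.

The supremand $F:\Omega\times\mathbb R^N\to[0,\infty)$ is measurable in $x$ and always satisfies the following.

- **(F1)** $F(x,0)=0$. Uniformly in $x$, the function $F(x,\cdot)$ is uniformly continuous on bounded sets and tends to $\infty$ at infinity.
- **(F2)** $F(x,\theta\xi+(1-\theta)\xi')<\max\{F(x,\xi),F(x,\xi')\}$ for $\xi\ne\xi'$ and $0<\theta<1$.
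- **(F3)** $\sup\{F(x,\theta\xi):x\in\Omega,\ F(x,\xi)\le t\}<t$ for $t>0$ and $0<\theta<1$.

Condition (F3) follows from (F1) and (F2) if $F$ is convex in $\xi$ or independent of $x$.

For $g\in L^\infty(\Omega)$ and $u_0\in\mathcal W$, put
$$
\mathcal E(g)=\|F(\cdot,g)\|_{L^\infty(\Omega)},\qquad e_\infty=\inf_{u\in u_0+X}\mathcal E(Lu).
$$
We call $u_0$ **regular** if $Lu_*\in C(\overline\Omega)$ for some $u_*\in u_0+X$.

We say that $u$ **solves (S)** if there are $t>0$ and $f\in\mathcal H\setminus\{0\}$ such that, for a.e. $x$,
$$
F(x,Lu(x))=t,\qquad f(x)\cdot Lu(x)=\max\{f(x)\cdot\xi:F(x,\xi)\le t\}. \tag{S}
$$
The second equation says that $f(x)$ is an outer normal to the sublevel set at $Lu(x)$. The conclusion we are interested in is:

> **(C)** There is exactly one minimiser in $u_0+X$. If $e_\infty=0$, it satisfies $Lu=0$. If $e_\infty>0$, then $u\in u_0+X$ is the minimiser if and only if it solves (S), and in that case $t=e_\infty$.

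The hypotheses of [CKM] imply all of ours, and Whitney $C^2$ data are regular. In their setting, elements of $\mathcal H$ are $W^{2,q}_{\rm loc}$ solutions of $Lf=0$ for all $q<\infty$ [CKM, §2.1]. The outer normals are the positive multiples of $F_\xi$, so (S) with $t=e_\infty$ is exactly (1.1).

### 1.3. New results

We say that closed sets converge if their distance functions converge locally uniformly. Every sequence of closed sets containing $0$ has a convergent subsequence. A **blow-up** of $\Omega^c$ is a limit of sets
$$
(\Omega^c-z_k)/r_k,\qquad z_k\in\partial\Omega,\quad r_k\to0^+ .
$$

A **model set** is a nonempty closed subset of a hyperplane, or an invertible affine image of one of the sets
$$
\{x_1^2+\dots+x_k^2\le1\}\quad(0\le k\le n),\qquad \{x_1^2+\dots+x_k^2\le x_n\}\quad(0\le k\le n-1). \tag{1.2}
$$
The latter are $\mathbb R^n$, slabs, half-spaces, solid ellipsoids and paraboloids, and cylinders over them. We call $\Omega$ **admissible** if every blow-up of $\Omega^c$ is a model set.

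**Theorem A.** *For a bounded domain $\Omega\subset\mathbb R^n$, the following are equivalent.*

*(a) $\Omega$ is admissible.*

*(b) Conclusion (C) holds for every $N$, every $L$ satisfying (L1), (L2) and (UC), every $F$ satisfying (F1)–(F3), and every regular datum.*

*(c) For every scalar $u_0\in C^2(\mathbb R^n)$, the functional $\|\Delta u\|_{L^\infty(\Omega)}$ has only one minimiser in $u_0+X$.*

*(d) For every scalar $u_0\in C^2(\mathbb R^n)$ for which this minimum is positive, some $u\in u_0+X$ satisfies $\Delta u=t\operatorname{sgn}f$ with $t>0$ and $f\in L^1(\Omega)\setminus\{0\}$ harmonic.*

Here are some consequences of the definition of admissibility.

- Every $C^1$ domain is admissible. So is every domain whose blow-ups are all half-spaces, such as a Reifenberg flat domain with vanishing constant.
- A ball with any compact subset of a hyperplane removed from its interior is admissible.
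- A Lipschitz domain is admissible if and only if all blow-ups are half-spaces. Indeed, its blow-ups are Lipschitz subgraphs, and half-spaces are the only proper model sets that contain an infinite open cone.
- A convex domain is admissible if and only if it is $C^1$, since each tangent cone must be a half-space.

The failure on other domains takes a strong form. For $F(x,\xi)=|\xi|$, call a datum **degenerate** if there are infinitely many minimisers and one of them satisfies $|Lu|<e_\infty$ almost everywhere. The supremand $|\xi|^2$, which is allowed in [CKM], has the same minimisers.

**Theorem B.** *Let $F(x,\xi)=|\xi|$. For a degenerate datum $u_0$, no element of $u_0+X$ solves (S). Moreover:*

*(i) If $\Omega$ is not admissible and the matrices $a^{\alpha\beta}$ are diagonal (for example, if $N=1$), there is a degenerate datum in $C^2(\mathbb R^n)$.*

*(ii) If $\Omega$ is Lipschitz (for example, a ball), then for every $L$ there is a degenerate datum in $C^{1,1}(\mathbb R^n)$.*

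*(iii) For $\Omega=(0,1)^n$ and $L=\Delta$, the polynomial $u_0=x_1^2/2-x_1^3/6$ is degenerate.*

Thus neither regularity hypothesis in [CKM] can simply be dropped.

There is nevertheless a criterion that works on every domain. Put $\Omega_r=\{x\in\Omega:d(x)<r\}$ and
$$
e_\partial=\inf_{v\in u_0+X}\ \lim_{r\to0}\ \operatorname*{ess\,sup}_{\Omega_r}F(\cdot,Lv)\ \le\ e_\infty .
$$
Both $e_\partial$ and $e_\infty$ depend on $u_0$ only through $g=Lu_0$. They are defined for every $g\in L^\infty(\Omega)$ by taking the infima over $g+LX$.

**Theorem C.** *Let $\Omega$ be any bounded domain and let $u_0\in\mathcal W$.*

*(i) A minimiser exists. If (UC) holds, and either $e_\infty=0$ or $e_\partial<e_\infty$, then (C) holds.*

*(ii) If $F$ is convex in $\xi$, then $\{g:e_\partial(g)<e_\infty(g)\}$ is open and dense in $\{g\in L^\infty(\Omega):e_\infty(g)>0\}$.*

As in [CKM], unique continuation remains a hypothesis in the uniqueness statements. We do not treat the nonlinear dependence on $(u,Du)$ considered in [KM2].

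### 1.4. Tools and credits

Besides standard linear elliptic theory, we use two published theorems. They are needed only for Theorem B(i), and hence for the necessity of (a).

**Caffarelli–Karp–Shahgholian** [CKS, Theorem II]. *Let $K\subsetneq\mathbb R^n$ be closed and not contained in a hyperplane. Suppose that $\Delta w=1_{K^c}$ in $\mathbb R^n$, that $w=|Dw|=0$ on $K$, and that $|w|\le C(1+|x|^2)$. Then $w$ is nonnegative and convex.*

**Eberle–Figalli–Weiss** [EFW, Theorem 1.1]. *Let $w\ge0$, $w\not\equiv0$, solve $\Delta w=1_{\{w>0\}}$ in $\mathbb R^n$. If $\{w=0\}$ has nonempty interior, it is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid.*

Theorem C is modelled on Strebel's frame criterion for extremal quasiconformal maps [Str] and Lakic's theorem on Strebel points [La]. The doubly logarithmic cut-off in Section 2 is the device of Ahlfors and Bers [Be]. Lemma 4.1 adapts the BMO method of Andersson, Lindgren and Shahgholian [ALS]. The property of ellipsoids used in Lemma 4.2 goes back to Newton and Eshelby; for even singular integrals see [MOV].

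## 2. Linear preliminaries

For a ball $B$, let $\langle g\rangle_B$ be the mean of $g$ over $B$. Put
$$
\|g\|_B=\langle|g|^2\rangle_B^{1/2},\qquad [g]_{\rm BMO}=\sup_B\|g-\langle g\rangle_B\|_B .
$$
We often use that $D^2v=0$ a.e. on $\{Dv=0\}$ when $v\in W^{2,1}_{\rm loc}$.

For $z\in\overline\Omega$ let $L_z=\sum a^{\alpha\beta}(z)\partial_{\alpha\beta}$. Let $T_z$ be the Fourier multiplier with symbol $(\zeta_\alpha\zeta_\beta\,a(z,\zeta)^{-1})_{\alpha,\beta}$. This symbol is even, homogeneous of degree $0$, and smooth away from $0$. The following facts are standard, with constants uniform in $z$; see [St] for the singular integrals.

- $T_z$ is a constant matrix plus a principal value convolution. The kernel is even, smooth away from $0$, homogeneous of degree $-n$, and has mean zero on spheres.
- $T_z$ is bounded on $L^p$ for $1<p<\infty$, and maps bounded compactly supported functions into BMO.
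- $D^2\phi=T_zL_z\phi$ for compactly supported $\phi\in W^{2,2}$. For $G\in L^p$ there is $w\in W^{2,p}_{\rm loc}$ with $D^2w=T_zG$, and then $L_zw=G$.
- Solutions of $L_zh=0$ in $B_r$ are real analytic, and $\sup_{B_{r/2}}|Dh|\le Cr^{-1}\|h\|_{B_r}$.

**Lemma 2.1.** *For $\phi\in X$, $1<p<\infty$, $z\in\partial\Omega$ and $0<r\le1/2$,*
$$
\|\phi\|_{W^{2,p}(\mathbb R^n)}\le C_p\|L\phi\|_\infty,\qquad [D^2\phi]_{\rm BMO}\le C\|L\phi\|_\infty, \tag{2.1}
$$
$$
\sup_{B_r(z)}\big(|\phi|+r|D\phi|\big)\le Cr^2\log(1/r)\,\|L\phi\|_\infty. \tag{2.2}
$$
*If $\phi_k\in X$ and $L\phi_k$ is bounded in $L^\infty$, then a subsequence converges in $C^1$ to some $\phi\in X$, with $L\phi_k\overset{*}{\rightharpoonup}L\phi$.*

*Proof.* Cover $\overline\Omega$ by small balls centred in $\overline\Omega$, and freeze the coefficients at their centres. A partition of unity and the $L^p$ bound for $T_z$ give
$$
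\|\phi\|_{W^{2,p}}\le C_p\big(\|L\phi\|_\infty+\|\phi\|_{C^1}\big).
$$
No boundary regularity is involved, since $D^2\phi=0$ a.e. outside $\Omega$.

If there were a sequence with $\|\phi_k\|_{C^1}=1$ and $\|L\phi_k\|_\infty\to0$, compact embedding would give a nonzero $\phi\in X$ with $L\phi=0$. This contradicts (L2). The first inequality in (2.1) and the compactness statement follow.

Now let $\|L\phi\|_\infty=1$, $z\in\overline\Omega$ and $G=L_z\phi$. Then
$$
|G(x)|\le C+C|x-z|^\gamma|D^2\phi(x)|\qquad\text{a.e. in }\mathbb R^n.
$$
Hölder's inequality with $p=n/\gamma$ gives $\|G\|_{B_R(z)}\le C$ for all $R>0$.

Split $G=G_1+G_2$, where $G_1=G1_{B_{2r}(z)}$. The $L^2$ bound gives $\|T_zG_1\|_{B_r(z)}\le C$. The oscillation of $T_zG_2$ on $B_r(z)$ is at most
$$
Cr\int_{|y-z|>2r}|G(y)|\,|y-z|^{-n-1}\,dy\le C.
$$
Every ball that meets $\overline\Omega$ lies in a ball of twice the radius centred in $\overline\Omega$. This proves the BMO bound.

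Telescoping over dyadic radii gives $|\langle D^2\phi\rangle_{B_r(z)}|\le C\log(1/r)$ for $r\le1/2$. By the John–Nirenberg inequality, the $L^{2n}$ mean of $D^2\phi$ on $B_r(z)$ satisfies the same bound. If $z\in\partial\Omega$, then $\phi(z)=0$ and $D\phi(z)=0$, so Morrey's inequality gives (2.2). ∎

**Cut-offs.** Let $S=\Omega^c$, or let $S=\{z\}$ with $z\in\partial\Omega$. Put $s=\operatorname{dist}(\cdot,S)$. Let $\rho$ be a regularised distance to $S$ [St, Ch. VI]. It is smooth off $S$ and satisfies
$$
C^{-1}s\le\rho\le Cs,\qquad |D\rho|+s|D^2\rho|\le C.
$$
Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$
\eta_k=\vartheta\big(k^{-1}\log\log(1/\rho)\big),
$$
extended by $1$ on $S$ and by $0$ where $\rho\ge1$. These functions are smooth and equal $1$ near $S$, and their supports shrink to $S$. For large $k$, on the support of $D\eta_k$,
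$$
s|D\eta_k|+s^2|D^2\eta_k|\le\frac{C}{k\log(1/s)}. \tag{2.3}
$$
Suppose that $w\in\mathcal W$ satisfies $|w|+s|Dw|\le Cs^2\log(1/s)$ near $S$. The product rule then gives
$$
\|L(\eta_kw)-\eta_kLw\|_{L^\infty(\Omega)}\to0. \tag{2.4}
$$
By (2.2), this applies to every $w\in X$.

With $S=\Omega^c$, the same estimates show that $(1-\eta_k)\phi\to\phi$ in $W^{2,2}$ for $\phi\in X$. Hence $X\subset\mathcal W\cap W_0^{2,2}(\Omega)$. Conversely, the zero extension of a map in $\mathcal W\cap W_0^{2,2}(\Omega)$ lies in every $W^{2,p}(\mathbb R^n)$, and vanishes with its gradient on the closure of $\mathbb R^n\setminus\overline\Omega$. So the two spaces agree when $\partial\Omega=\partial\overline\Omega$.

**Lemma 2.2.** *If $f\in\mathcal H$ and $\phi\in X$, then $\int_\Omega f\cdot L\phi=0$.*

*Proof.* First let $\phi$ have compact support in $\Omega$, and let a subscript $\delta$ denote mollification. Then $L\phi_\delta-(L\phi)_\delta\to0$ uniformly. Indeed, the principal part of this difference is bounded by $C\delta^{\gamma-n/p}\|D^2\phi\|_p$, where we take $p>n/\gamma$, and the lower order terms are continuous. Thus $L\phi_\delta\to L\phi$ boundedly and a.e., and the claim follows by dominated convergence.

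For general $\phi$, apply this to $(1-\eta_k)\phi$ with $S=\Omega^c$, and use (2.4). ∎

## 3. Duality: proof of Theorem C

**Existence.** The sets $\{g:\mathcal E(g)\le t\}$ are convex, bounded in $L^\infty$, and closed in $L^2$. So $\mathcal E$ is sequentially weak* lower semicontinuous, and Lemma 2.1 gives a minimiser.

By (F2), $F(x,\xi)>0$ for $\xi\ne0$. If $e_\infty=0$, every minimiser therefore satisfies $Lu=0$, and (L2) gives uniqueness.

**Sufficiency of (S).** Let $u\in u_0+X$ solve (S) with $t$ and $f$. We claim that
$$
v\in u_0+X,\quad \mathcal E(Lv)\le t\quad\Longrightarrow\quad Lv=Lu\ \text{ a.e. on }\{f\ne0\}. \tag{3.1}
$$
The function $f\cdot(Lu-Lv)$ is nonnegative by (S), and its integral is zero by Lemma 2.2. So for a.e. $x$, both $Lu(x)$ and $Lv(x)$ maximise $f(x)\cdot\xi$ on $\{F(x,\cdot)\le t\}$. If they differ, their midpoint is also a maximiser. By (F2) and continuity it is an interior point of this set, which forces $f(x)=0$. This proves (3.1).

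Under (UC), it follows from (3.1) and (L2) that $u$ is the unique minimiser and that $t=e_\infty$.

**Necessity of (S).** Assume $e_\partial<e_\infty$, and let $u$ be a minimiser.

*Step 1: separation.* By (F1), the convex set $\mathcal C=\{g\in L^\infty:\mathcal E(g)\le e_\infty\}$ contains a neighbourhood of $0$. If $g$ is an interior point, then $g/\theta\in\mathcal C$ for some $\theta\in(0,1)$, so $\mathcal E(g)<e_\infty$ by (F3). Hence the affine space $Lu+LX$ does not meet the interior of $\mathcal C$. The Hahn–Banach theorem gives $\Lambda\in(L^\infty)^*\setminus\{0\}$ such that
$$
\Lambda|_{LX}=0,\qquad \Lambda(g-Lu)\le0\quad\text{for all }g\in\mathcal C. \tag{3.2}
$$

*Step 2: inside $\Omega$, the functional $\Lambda$ is a function.* Fix $p=2n$ and $x_0\in\Omega$. If $B\Subset\Omega$ is a sufficiently small ball centred at $x_0$, the operator
$$
G\longmapsto 1_B\sum a^{\alpha\beta}(x)\,(T_{x_0}G)_{\alpha\beta}
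$$
on $L^p(B)$ differs from the identity by at most $1/2$ in norm. It is therefore invertible.

Let $g\in L^\infty$ be supported in $\frac12B$. We obtain $w\in W^{2,p}(B)$ with $\sum a^{\alpha\beta}\partial_{\alpha\beta}w=g$. After subtracting an affine map, $\|w\|_{C^1(\overline B)}\le C\|g\|_p$. Interior $L^q$ regularity gives $w\in W^{2,q}_{\rm loc}(B)$ for all $q<\infty$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac12B$. Then $\chi w\in X$ and $\|L(\chi w)-g\|_\infty\le C\|g\|_p$. Since $\Lambda(L(\chi w))=0$, we get
$$
|\Lambda(g)|\le C\|g\|_p .
$$

By the Riesz representation theorem and a partition of unity, there is $f\in L^1_{\rm loc}(\Omega)$ with $\Lambda(g)=\int f\cdot g$ for all bounded $g$ with compact support in $\Omega$. It follows that $\|f\|_1\le\|\Lambda\|$ and $f\in\mathcal H$. Define
$$
\Lambda_\partial(g)=\Lambda(g)-\int_\Omega f\cdot g .
$$
This functional vanishes on compactly supported functions. By Lemma 2.2, it also vanishes on $LX$.

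*Step 3: $\Lambda_\partial=0$.* By $e_\partial<e_\infty$ and (F1), there are $v\in u_0+X$ and $r_0,\delta>0$ such that
$$
F(x,Lv(x)+\xi)\le e_\infty\qquad\text{for a.e. }x\in\Omega_{r_0}\text{ and all }|\xi|\le\delta.
$$
Let $\|h\|_\infty\le\delta$ and $r<r_0$. The function equal to $Lv+h$ on $\Omega_r$ and to $Lu$ elsewhere belongs to $\mathcal C$. By (3.2) and the two properties of $\Lambda_\partial$,
$$
0\ge\Lambda\big(1_{\Omega_r}(Lv-Lu+h)\big)=\int_{\Omega_r}f\cdot(Lv-Lu+h)+\Lambda_\partial(h).
$$
Letting $r\to0$ gives $\Lambda_\partial(h)\le0$. The same holds for $-h$. Hence $\Lambda_\partial=0$, and so $f\ne0$.

*Step 4: the pointwise condition.* Fix $\xi\in\mathbb Q^N$. The set where $F(x,\xi)\le e_\infty$ and $f\cdot\xi>f\cdot Lu$ is null, because otherwise replacing $Lu$ by $\xi$ on it would contradict (3.2).

Rational points are dense in the convex body $\{F(x,\cdot)\le e_\infty\}$. So for a.e. $x$, the vector $Lu(x)$ maximises $f(x)\cdot\xi$ on this body. By (UC), $f(x)\ne0$ a.e. Hence $Lu(x)$ is a boundary point, and $F(x,Lu(x))=e_\infty$. Thus $u$ solves (S), which proves (i).

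**Proof of (ii).** The functions $e_\infty$ and $e_\partial$ are convex on $L^\infty$ and bounded on bounded sets. They are therefore continuous, which gives openness.

For density, let $e_\infty(g)>0$. Both functions are invariant under translation by $LX$, so we may assume $\mathcal E(g)=e_\infty(g)$. Fix $\theta\in(0,1)$, and let $g_k$ equal $\theta g$ on $\Omega_{1/k}$ and $g$ elsewhere. Then
$$
\|g_k-g\|_\infty\le(1-\theta)\|g\|_\infty,\qquad e_\partial(g_k)\le\theta\, e_\infty(g).
$$
Since $g_k\overset{*}{\rightharpoonup}g$, Lemma 2.1 and lower semicontinuity give $\liminf e_\infty(g_k)\ge e_\infty(g)$. So $e_\partial(g_k)<e_\infty(g_k)$ for large $k$. As $\theta$ can be taken arbitrarily close to $1$, density follows. ∎

## 4. Potentials of model sets

Let $z\in\overline\Omega$, let $K\subset\mathbb R^n$ be closed and nonempty, and let $\xi\in\mathbb R^N$. A **$(K,\xi)$-potential for $L_z$** is a map $v\in\bigcap_{p<\infty}W^{2,p}_{\rm loc}(\mathbb R^n)$ such that
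$$
v=0\text{ and }Dv=0\text{ on }K,\qquad L_zv=\xi\text{ in }K^c,\qquad [D^2v]_{\rm BMO}<\infty.
$$
In particular, $L_zv=\xi1_{K^c}$ almost everywhere.

**Lemma 4.1.** *Let $v$ be a $(K,\xi)$-potential for $L_z$.*

*(i) If $|K|=0$ and $\xi\ne0$, then $K$ lies in a hyperplane.*

*(ii) If $|K|>0$, then $\|D^2v\|_\infty\le M|\xi|$, where $M$ depends only on $L$.*

*Proof.* (i) Here $L_z(D^2v)=0$ in $\mathbb R^n$. Apply the interior estimate to $D^2v-\langle D^2v\rangle_{B_R}$ and let $R\to\infty$. This shows that $D^2v$ is constant, and the constant is nonzero because $\xi\neq0$. So $Dv$ is a nonconstant affine map that vanishes on $K$.

(ii) By homogeneity, it suffices to prove $\|D^2v\|_\infty\le M$ when $|\xi|\le1$. Centre all balls at a Lebesgue point of $D^2v$, and put
$$
\mu(r)=\langle D^2v\rangle_{B_r},\qquad \sigma(r)=\|D^2v-\mu(r)\|_{B_r},\qquad \lambda(r)=\Big(\frac{|K\cap B_r|}{|B_r|}\Big)^{1/2}.
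$$
Since $D^2v=0$ a.e. on $K$,
$$
|\mu(r)|\,\lambda(r)\le\sigma(r). \tag{4.1}
$$

Take $w$ with $D^2w=T_z(\xi1_{K\cap B_r})$. Then $\|D^2w\|_{B_r}\le C\lambda(r)$, and $L_z(v+w)=\xi$ in $B_r$. The interior estimate for $D^2(v+w)-\mu(r)$ gives, for $0<\tau\le1/2$,
$$
\sigma(\tau r)\le C\tau\big(\sigma(r)+\lambda(r)\big)+C\tau^{-n/2}\lambda(r).
$$
Fix $\tau$ with $C\tau\le1/4$. Then, with $C_1$ depending only on $L$,
$$
\sigma(\tau r)\le\tfrac14\sigma(r)+C_1\lambda(r). \tag{4.2}
$$
Since $\sigma$ is bounded and $\lambda\le1$, taking suprema gives $\sigma\le2C_1$. Combining (4.1) and (4.2) also gives
$$
|\mu(r)|\ge4C_1\quad\Longrightarrow\quad\sigma(\tau r)\le\tfrac12\sigma(r). \tag{4.3}
$$

For $j\in\mathbb Z$, write $\mu_j=\mu(\tau^j)$ and $\sigma_j=\sigma(\tau^j)$. Note that $|\mu_{j+1}-\mu_j|\le\tau^{-n/2}\sigma_j$. Fix $J\in\mathbb Z$.

Suppose that $|\mu_j|\ge4C_1$ for all $j\le J$. Then (4.3) gives $\sigma_j\le2^{-l}\sigma_{j-l}\le2^{1-l}C_1$ for all $l\ge 0$ and $j\le J$. So $D^2v$ is a nonzero constant on $\mathbb R^n$, which contradicts $|K|>0$.

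There is therefore a largest $i\le J$ with $|\mu_i|<4C_1$. Applying (4.3) at the indices between $i$ and $J$, we obtain
$$
|\mu_J|\le4C_1+\tau^{-n/2}\sum_{j=i}^{J-1}\sigma_j\le4C_1+2C_1\tau^{-n/2}\Big(1+\sum_{l\ge0}2^{-l}\Big)=:M.
$$
Now let $J\to\infty$. ∎

**Lemma 4.2.** *For every model set $K$, every $z\in\overline\Omega$ and every $\xi$, there is a $(K,\xi)$-potential for $L_z$ with $\|D^2v\|_\infty\le M|\xi|$. The constant $M$ depends only on $L$.*

*Proof.* If $K\subset\{x\cdot\nu=t\}$ with $|\nu|=1$, take $v=\frac12(x\cdot\nu-t)^2\,a(z,\nu)^{-1}\xi$.

Next let $K$ be a solid ellipsoid. We claim that $T_z(\xi1_K)$ is constant on $K$. An affine change of variables preserves the class of smooth even symbols of degree $0$, so for this claim we may assume that $K$ is the unit ball.

Let $\Gamma$ be the kernel of the principal value part. For $|x|<1$, let $R(\omega)$ be the distance from $x$ to $\partial K$ in the direction $\omega$. Then $R(\omega)R(-\omega)=1-|x|^2$. Since $\Gamma$ is even and has mean zero,
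$$
{\rm p.v.}\!\int_K\Gamma(x-y)\,dy=\int_{S^{n-1}}\Gamma(\omega)\log R(\omega)\,d\omega=\tfrac12\log(1-|x|^2)\int_{S^{n-1}}\Gamma(\omega)\,d\omega=0.
$$
This proves the claim.

Take $w$ with $D^2w=T_z(\xi1_K)$. On $K$ it agrees with a quadratic polynomial $P$, and $L_zP=\xi$. So $v=P-w$ is a $(K,\xi)$-potential. Lemma 4.1 bounds its Hessian independently of the ellipsoid.

Finally, each set in (1.2) is the closure of an increasing union of ellipsoids: add $|x|^2/j$ to the left side of its defining inequality. The same is then true of its affine images. The potentials of these ellipsoids all vanish on the first one, and their Hessians are bounded by $M|\xi|$. A subsequence converges in $C^1_{\rm loc}$ to the required potential. ∎

## 5. Admissible domains: proof of (a) ⇒ (b)

We glue the model potentials using a partition of unity that varies slowly on the scale $d(x)$.

**Proposition 5.1.** *Let $\Omega$ be admissible and let $g\in C(\overline\Omega)$. There is a constant $C$ such that, for every $\varepsilon\in(0,1)$, some $\phi\in X$ satisfies*
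$$
\lim_{r\to0}\|L\phi-g\|_{L^\infty(\Omega_r)}\le C\varepsilon.
$$

*Proof.* Constants denoted by $C$ do not depend on $\varepsilon$.

*Step 1: uniform approximation by model sets.* For every $\delta>0$ there is $r_\delta>0$ with the following property. If $z\in\partial\Omega$ and $r<r_\delta$, then some model set $K$ satisfies
$$
|d-\operatorname{dist}(\cdot,K)|\le\delta r\qquad\text{on }B_r(z). \tag{5.1}
$$
Otherwise, take counterexamples $(z_k,r_k)$ with $r_k\to0$, and pass to a blow-up $K_\infty$. It is a model set, hence so is $z_k+r_kK_\infty$. This set satisfies (5.1) for large $k$, a contradiction.

*Step 2: the partition of unity.* Let $\rho$ be a regularised distance to $\Omega^c$. Fix $0\le\psi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\psi(t-j)=1$. For $i=(j,m)\in\mathbb Z\times\mathbb Z^n$ and $x\in\Omega$, put
$$
\ell_j=\frac1\varepsilon\exp\Big(-\frac{j-1}\varepsilon\Big),\qquad
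\chi_i(x)=\psi\Big(\varepsilon\log\frac1{\rho(x)}-j\Big)\prod_{\alpha=1}^n\psi\Big(\frac{x_\alpha}{\ell_j}-m_\alpha\Big).
$$
Discard the functions that vanish identically. The rest form a locally finite partition of unity on $\Omega$, and each point lies in at most $2^{n+1}$ of the supports $S_i=\operatorname{supp}\chi_i$. On $S_i$,
$$
\varepsilon\exp(-2/\varepsilon)\,\ell_j\le\rho\le\varepsilon\ell_j. \tag{5.2}
$$
In particular $1/\ell_j\le C\varepsilon/d$ on $S_i$, and therefore
$$
d\,|D\chi_i|+d^2|D^2\chi_i|\le C\varepsilon. \tag{5.3}
$$
We have $\operatorname{diam}S_i\le2\sqrt n\,\ell_j$. By (5.2), there are $z_i\in\partial\Omega$ and $r_i=C\ell_j$ such that
$$
S_i\subset B_{r_i}(z_i),\qquad d\ge c_\varepsilon r_i\ \text{ on }S_i,
$$
where $c_\varepsilon>0$ does not depend on $i$.

*Step 3: gluing.* Apply Step 1 with $\delta=c_\varepsilon/2$. There is $j_0$ such that, for each $i=(j,m)$ with $j\ge j_0$, some model set $K_i$ satisfies
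$$
d/2\le\operatorname{dist}(\cdot,K_i)\le2d\qquad\text{on }S_i.
$$
Let $v_i$ be the $(K_i,g(z_i))$-potential for $L_{z_i}$ given by Lemma 4.2. The set $S_i$ does not meet $K_i$, and $v_i$ and $Dv_i$ vanish on $K_i$. Hence, on $S_i$,
$$
L_{z_i}v_i=g(z_i),\qquad |v_i|+d\,|Dv_i|+d^2|D^2v_i|\le Cd^2. \tag{5.4}
$$

Put $\phi=\sum\chi_iv_i$, where sums now run over the indices with $j\ge j_0$. By (5.3) and (5.4),
$$
|\phi|+d\,|D\phi|+d^2|D^2\phi|\le Cd^2 .
$$
So the zero extension of $\phi$ is $C^{1,1}$ and belongs to $X$.

Where $d$ is small, we have $\sum\chi_i=1$, and hence
$$
L\phi-g=\sum\chi_i\big(g(z_i)-g\big)+\sum\chi_i\,(L-L_{z_i})v_i+\sum\big(L(\chi_iv_i)-\chi_iLv_i\big).
$$
For $x\in S_i$ we have $|x-z_i|\le d(x)/c_\varepsilon$. By (5.4) and the continuity of $g$ and $a^{\alpha\beta}$, the first two sums tend to zero uniformly as $d(x)\to0$. The third sum is at most $C\varepsilon$, by (5.3) and (5.4). ∎

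Now let $u_0$ be regular, and choose $u_*\in u_0+X$ with $Lu_*\in C(\overline\Omega)$. Proposition 5.1 with $g=-Lu_*$, together with (F1), gives $e_\partial=0$. So either $e_\infty=0$ or $e_\partial<e_\infty$, and Theorem C gives (C). This proves (a) ⇒ (b).

## 6. Failure of uniqueness: proof of Theorem B

In this section $F(x,\xi)=|\xi|$.

Let $u_0$ be degenerate, and let $v$ be a minimiser with $|Lv|<e_\infty$ a.e. If $u\in u_0+X$ solved (S), then $t\ge e_\infty$, and (3.1) would give $|Lv|=t$ on a set of positive measure. This contradiction proves the first assertion of Theorem B.

### 6.1. Two lemmas

**Lemma 6.1.** *Let $z_k\in\partial\Omega$, $z_k\to z$, $r_k\to0^+$, and $(\Omega^c-z_k)/r_k\to K$. Assume that $K$ does not lie in a hyperplane. For each $\phi\in X$ there is $v\in\bigcap_{p<\infty}W^{2,p}_{\rm loc}(\mathbb R^n)$ such that:*

- *$[D^2v]_{\rm BMO}<\infty$, and $v$ and $Dv$ vanish on $K$;*
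- *along a subsequence, $(L\phi)(z_k+r_k\,\cdot)\rightharpoonup L_zv$ weakly in $L^2_{\rm loc}(K^c)$.*

*Proof.* Put $\phi_k(y)=r_k^{-2}\phi(z_k+r_ky)$. Let $Q_k$ be the homogeneous quadratic map with $D^2Q_k=\langle D^2\phi_k\rangle_{B_1}$. The map $\phi_k-Q_k$ vanishes with its gradient at $0$. By (2.1) and the John–Nirenberg inequality, it is bounded in $W^{2,p}(B_R)$ for every $p$ and $R$. Also, every point of $K$ is a limit of points at which $\phi_k$ and $D\phi_k$ vanish.

Suppose that $|D^2Q_k|\to\infty$ along a subsequence. Then a further subsequence of $\phi_k/|D^2Q_k|$ converges in $C^1_{\rm loc}$ to a nonzero homogeneous quadratic map $Q$. Thus $K$ lies in the proper subspace $\{DQ=0\}$, which is excluded.

So $Q_k$ is bounded. A subsequence of $\phi_k$ then converges in $C^1_{\rm loc}$, and weakly in every $W^{2,p}_{\rm loc}$, to a map $v$. This gives the first assertion.

Each compact subset of $K^c$ lies in $(\Omega-z_k)/r_k$ for large $k$. On such a set,
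$$
(L\phi)(z_k+r_ky)=\sum a^{\alpha\beta}(z_k+r_ky)\,\partial_{\alpha\beta}\phi_k(y)+O(r_k).
$$
This gives the second assertion. ∎

For $z\in\partial\Omega$ and $g\in L^\infty(\Omega)$, put
$$
|g|_z=\lim_{r\to0}\|g\|_{L^\infty(\Omega\cap B_r(z))}.
$$
The next lemma turns an obstruction at one boundary point into a degenerate datum.

**Lemma 6.2.** *Let $z\in\partial\Omega$. Let $q:\mathbb R^n\to\mathbb R^N$ have Lipschitz gradient, with $q(z)=0$ and $Dq(z)=0$. Then at least one of the following holds.*

1. *Some $\phi\in X$ satisfies $|L(q+\phi)|_z=0$.*
2. *There is a degenerate datum in $C^{1,1}(\mathbb R^n)$, and it is $C^2$ if $q$ is $C^2$.*

*Proof.* Let
$$
\kappa=\inf_{\phi\in X}|L(q+\phi)|_z .
$$
For $k\ge0$, put $\kappa_k=\kappa$ if $\kappa>0$, and $\kappa_k=2^{-k}$ if $\kappa=0$. In either case we can choose $\phi_k\in X$ so that
$$
w_k=(1-2^{-k})(q+\phi_k)\qquad\text{satisfies}\qquad |Lw_k|_z<\kappa_k .
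$$
Note that $w_0=0$. Choose $\delta_k>0$ and balls $U_k$ centred at $z$ such that $|Lw_k|\le\kappa_k-\delta_k$ a.e. in $\Omega\cap U_k$.

We use the cut-offs of Section 2 with $S=\{z\}$. Property (2.4) applies to each $w_k$. So we can inductively select a subsequence, relabelled $(\eta_k)_{k\ge1}$, such that:

- $\operatorname{supp}\eta_k\subset U_{k-1}\cap U_k$, and $\Omega\not\subset\operatorname{supp}\eta_1$;
- $\eta_k=1$ on a neighbourhood of $\operatorname{supp}\eta_{k+1}$;
- $\big\|L\big(\eta_k(w_k-w_{k-1})\big)-\eta_kL(w_k-w_{k-1})\big\|_\infty<\min\{\delta_{k-1},\delta_k\}$.

*The competitor.* Define
$$
u^m=\sum_{k=1}^m\eta_k(w_k-w_{k-1}),\qquad u=\lim_{m\to\infty}u^m .
$$
The sum defining $u$ is locally finite away from $z$. Near $\operatorname{supp}\eta_k$ we have $u^k=(1-\eta_k)w_{k-1}+\eta_kw_k$. Therefore
$$
|Lu^k|<\kappa_{k-1}\qquad\text{a.e. in }\Omega\cap\operatorname{supp}\eta_k .
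$$
Outside $\operatorname{supp}\eta_{k+1}$ we have $u=u^m=u^k$ for all $m\ge k$. It follows that $\|Lu^m\|_\infty\le\kappa_0$ for all $m$, and that
$$
|Lu|<\kappa_{k-1}\ \text{ a.e. in }\Omega\cap\operatorname{supp}\eta_k,\qquad u=0\ \text{ outside }\operatorname{supp}\eta_1. \tag{6.1}
$$

*The datum.* Define
$$
u_0=\sum_{k\ge1}2^{-k}\eta_kq .
$$
By (2.3), the maps $\eta_kq$ are bounded in $W^{2,\infty}(\mathbb R^n)$. So the series converges in $C^{1,1}$, and it converges in $C^2$ if $q\in C^2$.

For every $m$, we have $u_0-q=\sum_{k>m}2^{-k}(\eta_k-1)q$ near $z$. Thus $|L(u_0-q)|_z\le C2^{-m}$ for all $m$, and so
$$
|L(u_0-q)|_z=0. \tag{6.2}
$$
The maps $u^m-\sum_{k\le m}2^{-k}\eta_kq$ belong to $X$, and their images under $L$ are uniformly bounded. By Lemma 2.1, their limit $u-u_0$ belongs to $X$.

*Conclusion.* If $\kappa=0$, then (6.1) and (6.2) give alternative 1 with $\phi=u-u_0$.

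If $\kappa>0$, then (6.2) gives, for every $\phi\in X$,
$$
\|L(u_0+\phi)\|_\infty\ge|L(q+\phi)|_z\ge\kappa .
$$
By (6.1), $|Lu|<\kappa$ a.e. So $e_\infty=\kappa$, and $u$ is a minimiser. Moreover, $u+\varphi$ is a minimiser for every $\varphi\in C_c^\infty(\Omega\setminus\operatorname{supp}\eta_1)$ with $\|L\varphi\|_\infty\le\kappa$. Hence $u_0$ is degenerate. ∎

Below, $\mathbf e$ denotes the first basis vector of $\mathbb R^N$.

### 6.2. Proof of (i)

Assume that the matrices $a^{\alpha\beta}$ are diagonal and that no $C^2$ datum is degenerate. Let $K$ be a blow-up of $\Omega^c$. Passing to a subsequence, we may assume that its centres converge to some $z\in\partial\Omega$. We must show that $K$ is a model set. We may assume that $K\ne\mathbb R^n$ and that $K$ does not lie in a hyperplane.

Choose a homogeneous quadratic map $q$ in the variable $x-z$ with $L_zq=-\mathbf e$. This is possible because $a^{11}(z)$ is invertible. Lemma 6.2 gives $\phi\in X$ with $|L\phi-\mathbf e|_z=0$. Lemma 6.1 then gives a $(K,\mathbf e)$-potential $v$ for $L_z$. By Lemma 4.1, $|K|>0$ and $D^2v$ is bounded.

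The first component of $v$ solves a scalar equation with constant coefficients. The symbol of this equation is a real quadratic form with no nontrivial zero, so it is definite. After a linear change of variables and possibly a change of sign, we obtain a scalar function $w$ such that
$$
\Delta w=1_{K^c},\qquad w=|Dw|=0\ \text{ on }K,\qquad |w|\le C(1+|x|^2).
$$
The change of variables does not affect whether $K$ is a model set.

By [CKS], $w$ is nonnegative and convex. The closed convex set $Z=\{w=0\}$ contains $K$, so it has nonempty interior. Since $\Delta w=1$ on the open set $K^c$, the interior of $Z$ lies in $K$. Taking closures gives $Z=K$. Hence $\Delta w=1_{\{w>0\}}$, and [EFW] shows that $K$ is a model set. Thus $\Omega$ is admissible. ∎

### 6.3. Proof of (ii)

By Rademacher's theorem, $\partial\Omega$ has a tangent plane at some point. Choose coordinates so that this point is $0$ and $\Omega^c/r\to K=\{x_n\le0\}$ as $r\to0$. Let
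$$
q(x)=\max\{x_1,0\}^2\,\mathbf e .
$$
By Lemma 6.2, it suffices to show that no $\phi\in X$ satisfies $|L(q+\phi)|_0=0$.

Suppose that such a $\phi$ exists, and let $v$ be given by Lemma 6.1. Since $q$ is homogeneous of degree two, $w=q+v$ satisfies $L_0w=0$ in $\{x_n>0\}$. Also, $w=0$ in $\{x_1<0,\ x_n<0\}$. As $w\in W^{2,2}_{\rm loc}$, it solves $L_0w=0$ throughout the connected open set
$$
\{x_1<0\}\cup\{x_n>0\}.
$$
By analyticity, $w$ vanishes on this set. By continuity, $w(1,0,\dots,0)=0$. But this point lies in $K$, so $w=q=\mathbf e$ there, a contradiction. ∎

### 6.4. Proof of (iii)

Here $\Delta u_0=1-x_1$. For $\varepsilon>0$, the function
$$
f_\varepsilon(x)=\frac{(x_1+\varepsilon)(x_2+\varepsilon)}{\big((x_1+\varepsilon)^2+(x_2+\varepsilon)^2\big)^2}
$$
is positive and harmonic near the closed cube. As $\varepsilon\to0$, we have $\int_\Omega f_\varepsilon\to\infty$, while
$$
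\int_\Omega x_1f_\varepsilon\le\int_\Omega(x_1^2+x_2^2)^{-1/2}=:C<\infty .
$$
For $u\in u_0+X$, Lemma 2.2 gives
$$
\|\Delta u\|_\infty\int_\Omega f_\varepsilon\ \ge\ \int_\Omega f_\varepsilon\,\Delta u=\int_\Omega f_\varepsilon\,(1-x_1)\ \ge\ \int_\Omega f_\varepsilon-C .
$$
Letting $\varepsilon\to0$ gives $\|\Delta u\|_\infty\ge1$. So $e_\infty=1$, and $u_0$ is a minimiser with $|\Delta u_0|<1$ throughout $\Omega$. For each $\varphi\in C_c^\infty(\Omega)$, the function $u_0+s\varphi$ is also a minimiser when $|s|$ is small. ∎

### 6.5. End of the proof of Theorem A

Section 5 proved (a) ⇒ (b). The Laplacian satisfies (L1), (L2) and (UC) on every bounded domain. For $L=\Delta$ and $F=|\xi|$, system (S) reads $\Delta u=t\operatorname{sgn}f$. So (b) implies both (c) and (d).

If (a) fails, Theorem B(i) gives a degenerate $C^2$ datum for the Laplacian. Both (c) and (d) fail for this datum. ∎
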